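\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\bf ENTRAINMENT OF INERTIAL FRAMES BY AN ELASTIC CHARGED SHELL
OF ARBITRARY COMPACTNESS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find in closed form the entrainment of the inertial frames inside a
charged shell accelerated by a weak homogeneous electric field. The
mass, charge, radius and elastic modulus of the shell are arbitrary.
The known coefficient $13M/3R$ is the rigid, weak-field limit of our
formula, written in harmonic coordinates. We prove that an insulating
shell of ordinary matter which is stable against radial pulsations
always entrains the frames in the direction of its acceleration. Its
coordinate-independent entrainment coefficient satisfies
$M_0/2R<d<1$, where $M_0$ is the proper mass, and the constant $1/2$ is
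the best possible. Radially unstable insulators and radially stable
conductors can entrain the frames in the opposite direction, even
though the full energy-momentum tensor is included.
\end{abstract}

\section{Introduction}

In 1912 Einstein \cite{E} argued that a massive shell, when
accelerated, should carry along a free body placed inside it. The
rotational counterpart of this effect was calculated in the weak field
by Thirring \cite{T}, and for a shell of any compactness by Brill and
Cohen \cite{BC}. The translational problem is harder, because the agent
that accelerates the shell also gravitates. Men'shikov, Perevalova and
Pinzul \cite{MPP} showed that leaving this agent out of the
energy-momentum tensor (EMT) gives the wrong sign. For a rigid shell of
mass $M$, radius $R$ and charge $q$ in a homogeneous field $E_0$ they
obtained
\be\label{mpp}
a_{body}=\frac{13M}{3R}\,a ,\qquad a=\frac{qE_0}{M},
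\ee
to first order in $M/R$, in $q$ and in the acceleration.

Several strong-field results are known. Lynden-Bell, Bi\v c\'ak and
Katz \cite{LBK1,LBK2} treated dust with $|q|=M$ by means of
conformastatic metrics. Pfister, Frauendiener and Hengge \cite{PFH}
studied a rigid charged shell driven by a dipolar cloud of charge, to
first order in the acceleration. They found an explicit formula for
small $q$ and treated general $M$ and $q$ numerically. Shells with
finite acceleration have been joined to the C-metric \cite{AG} and to
photon rockets \cite{Le,BAV}. In those constructions the geometry is
chosen first and the surface stresses follow from it (a local material
problem is also studied in \cite{Le}).

Here we return to the model of \cite{MPP}. We keep the approximation
linear in the acceleration, but make no expansion in $M/R$ or $q/R$,
and we let the shell deform according to its own elastic law. The
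problem turns out to have an elementary solution, Eq.~(\ref{main}). It
allows us to prove that the direction of the entrainment follows from
the stability of the shell, Eq.~(\ref{bound}). To our knowledge both
results are new. As in \cite{LBK1}, we work in the frame that moves
with the shell, where the problem is static.

The plan is as follows. Section 2 describes the unaccelerated shell and
its material. Section 3 defines the entrainment coefficient and relates
the fields inside the shell to those far from it. Section 4 solves the
problem for an insulator and compares the answer with earlier ones.
Section 5 proves the bound for stable shells, and Section 6 shows that
it fails for a conductor. The perturbation equations are derived in the
Appendix.

\section{Shell at Rest}

We put $G=c=1$ and measure lengths in units of the areal radius, so
that $R=1$. We restore $R$ in some final formulas. Space-time is flat
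inside the shell, and outside
\be\label{rn}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{q^2}{r^2},\qquad \Phi=\frac qr ,
\ee
where $\Phi$ is the electrostatic potential and $q\ne0$. It is
convenient to use the parameters
\be\label{par}
s=\sqrt{f(1)}>0,\qquad \kappa=\frac{1-M}{s},\qquad
\omega=\kappa-s=\frac{M-q^2}{s}=\frac{f'(1)}{2s}.
\ee
In terms of them
\be\label{Mq}
M=1-s\kappa,\qquad q^2=1+s^2-2s\kappa=\omega^2-\kappa^2+1,\qquad
M^2-q^2=s^2(\kappa^2-1).
\ee

Let $N=\sqrt{g_{00}}$, let $H$ be the sum of the principal curvatures
of the shell in the space $t=const$, and let $\partial_\perp$ be the
outward normal derivative. For a static shell whose two principal
curvatures coincide on each side, Israel's conditions \cite{I} give an
isotropic stress, with surface energy density $\sigma$ and pressure $p$
determined by
\be\label{israel}
4\pi\sigma=-\tfrac12[H],\qquad
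8\pi p=\left[\partial_\perp\ln N+\tfrac12H\right].
\ee
Here the brackets denote the outer value minus the inner one. For the
metric (\ref{rn}) we get
\be\label{bg}
M_0\equiv4\pi\sigma=1-s,\qquad
P\equiv4\pi p=\frac{\kappa-1}{2},\qquad
w\equiv4\pi(\sigma+p)=\frac{1+\kappa-2s}{2}.
\ee
We assume throughout that $\sigma>0$ and $\sigma+p\ge0$. Then $0<s<1$
and $\kappa>-1$. Eq.~(\ref{Mq}) shows that $M\ge(1-s^2)/2>0$, and that
$r^2f=(r-M)^2-s^2(\kappa^2-1)$ is positive for all $r\ge1$. The shell
is under pressure if $|q|<M$ and under tension if $|q|>M$.

The material is a homogeneous isotropic fluid or elastic solid. When
the surface density of its particles grows by a small fraction
$\epsilon$, we have
\be\label{eos}
4\pi\,\delta\sigma=w\epsilon,\qquad 4\pi\,\delta p=B\epsilon .
\ee
Thus $B/4\pi$ is the surface bulk modulus, and a rigid shell is the
limit $B\to\infty$. The shear modulus will not be needed. Indeed, the
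displacements we shall meet are either radial or proportional to
$\nabla\cos\theta$. The latter is a conformal Killing field of the
sphere, so no shear is produced.

We shall also need the condition of radial stability
(cf.\ \cite{ES,LP}). A pulsating shell obeys
$M=M_0(1+\dot R^2)^{1/2}+(q^2-M_0^2)/2R$, where $M_0=4\pi R^2\sigma$
and the dot denotes the derivative in proper time \cite{I,ES}. It is
therefore stable when $W(R)=M_0+(q^2-M_0^2)/2R$ has a nondegenerate
minimum. From $dM_0/dR=-8\pi Rp$ and Eq.~(\ref{eos}) we have
$M_0'=-2P$ and $M_0''=4B-2P$ at $R=1$. Together with $M_0^2-q^2=4sP$
this gives $W'=0$ and $W''=4sB-2P(1+s+\kappa)$. So the stability
condition is
\be\label{stab}
2sB>(1+s+\kappa)P .
\ee

\section{Shell in a Homogeneous Field}

Now we switch on a weak field $E_0$ along the $z$-axis and consider
steady uniform acceleration. In the comoving frame the fields are
static. The applied field is a dipole, and different multipoles do not
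mix in first order, so we keep only perturbations of dipole type. Far
from the shell their growing parts are
\be\label{far}
\delta N=a\,r\cos\theta,\qquad \delta\Phi=-E_0\,r\cos\theta .
\ee
This holds at distances large compared with $R$ but small compared with
$1/a$ and $1/E_0$. The constant $a$ is the acceleration of the shell
relative to the inertial frames in that region.

In the cavity the electromagnetic EMT is of second order, and the
vacuum equations apply. Hence $\delta N$ is a regular harmonic dipole,
$\delta N\propto z$. The spatial Ricci tensor
$\nabla_\alpha\nabla_\beta N/N$ then vanishes, and space remains
Euclidean. A dipole displacement of a Euclidean sphere is a
translation, so the cavity is still a unit ball, with
\be\label{cav}
N=s(1+gz),\qquad \Phi=q-sEz .
\ee
Here $E$ is the electric field in the cavity. The constant $g$ is the
acceleration of the shell relative to a free probe at its center,
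measured with local rods and clocks. We define the entrainment
coefficient as
\be\label{d}
d=1-\frac ga .
\ee
It does not depend on the coordinates. The value $d=0$ means no
entrainment, and $d=1$ means that the probe follows the shell exactly.

Let the compression of the material be $\epsilon\cos\theta$. It is
shown in the Appendix that the exterior field can always be written as
\be\label{round}
\begin{gathered}
ds^2=f(1+2\nu\cos\theta)dt^2-(1+2\lambda\cos\theta)\frac{dr^2}{f}
-r^2d\Omega^2,\\
\Phi=\frac{q}{r}+\phi\cos\theta,\qquad
E_r=\frac{q}{r^2}+e\cos\theta ,
\end{gathered}
\ee
with the shell at $r=1$. It is also shown there that the values of
$\nu,\lambda,\phi,e$ on the shell determine the field uniquely. The
continuity of $N$ and $\Phi$ and the two conditions (\ref{israel})
give, at $r=1$,
\be\label{bv}
\nu=g,\qquad \phi=-sE,\qquad s\lambda=w\epsilon,\qquad
2B\epsilon=s\nu'-\kappa\lambda-g .
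\ee
We eliminate $\nu'$ with the field equation (\ref{Arth}), and evaluate
the constraint (\ref{Acon}) on the shell. This yields the tangential
and normal balance of forces:
\begin{align}
B\epsilon&=qE-wg, \label{tan}\\
\omega w\epsilon+Dg&=q(e+2sE), \label{nor}
\end{align}
where
\be\label{D}
D=3M-2q^2=1-s^2+s\omega=(1+2s)w-P .
\ee

It remains to carry these data out to large distances. In other
coordinates the linearized Einstein--Maxwell equations have the
following solution, which is verified in the Appendix:
\be\label{sol}
\begin{gathered}
ds^2=f(1+2n\cos\theta)dt^2
-(1-2n\cos\theta)\left(\frac{dr^2}{f}+r^2d\Omega^2\right),\\
\Phi=\frac qr-\left(\frac Mq-\frac qr\right)n\cos\theta,\qquad
n=rf\left(a-L\int_r^\infty\frac{dr}{r^4f^2}\right).
\end{gathered}
\ee
The constants $a$ and $L$ are arbitrary. (Stationary perturbations of
the metric (\ref{rn}) were studied in \cite{BD}, and the growing dipole
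describes a charged black hole accelerated by a field \cite{Er,B}.)
Comparison with Eq.~(\ref{far}) gives $Ma=qE_0$ for any compactness.

In the coordinates (\ref{sol}) the shell is displaced from $r=1$ by
some proper distance $\xi\cos\theta$. From now on $n$ and $n'$ denote
values at $r=1$. By Eq.~(\ref{Abv}), the solution (\ref{sol}) has the
required $\nu$, $\phi$ and $\lambda$ on the shell if
\be\label{match}
g=n+\omega\xi,\qquad qE=\omega n+q^2\xi,\qquad
w\epsilon=s(n'-n)-D\xi .
\ee
It then also has the required $e$, because every solution obeys
(\ref{Acon}) and $q\ne0$. The first and third equations fix $n$ and
$n'$, and so $a$ and $L$. By Eq.~(\ref{Mq}), the second reduces to
\be\label{xi}
(\kappa^2-1)\,\xi=\omega g-qE .
\ee
Whenever this equation has a solution $\xi$, Eq.~(\ref{sol}) is, by
uniqueness, the exterior field of the shell.

The substitution $r=M+sy$ gives $\int_1^\infty dr/(r^4f^2)=j/s^3$,
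where
\be\label{j}
j=\int_\kappa^\infty\frac{dy}{(y^2-\kappa^2+1)^2}=
\begin{cases}
\dfrac{\sinh2\chi-2\chi}{4\sinh^3\chi},&\kappa=\cosh\chi>1,\\[3mm]
1/3,&\kappa=1,\\[1mm]
\dfrac{2\chi-\sin2\chi}{4\sin^3\chi},&\kappa=\cos\chi,\ 0<\chi<\pi .
\end{cases}
\ee
Since $\int_\kappa^\infty 2y\,dy/(y^2-\kappa^2+1)^2=1$, we have
\be\label{k}
j>0,\qquad k\equiv1-2\kappa j>0 .
\ee
From Eq.~(\ref{sol}), $a=n/s^2+Lj/s^3$ and $L=s^2n'-(1-q^2)n$. Using
$1-q^2=s^2+2s\omega$ and Eq.~(\ref{match}), we find
$L=s(w\epsilon+D\xi-2\omega n)$. Finally, we substitute
$\omega n=\kappa n-s(g-\omega\xi)$ and $D-2s\omega=M$, and obtain
\be\label{master}
s^2a=k\,(g-\omega\xi)+j\,(2sg+M\xi+w\epsilon).
\ee
Nothing has been assumed so far about the mobility of the charge.

\section{Insulating Shell}

In the model of \cite{MPP} the charge is attached to the material. The
surface charge density is then $(q/4\pi)(1+\epsilon\cos\theta)$, and
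Gauss's law gives $e=E+q\epsilon$. We insert this in Eq.~(\ref{nor})
and use Eq.~(\ref{D}) and the identity $\omega w-q^2=(2+s+\kappa)P$:
\be\label{ins}
(1+2s)(qE-wg)=P\,[(2+s+\kappa)\epsilon-g].
\ee
Together with Eq.~(\ref{tan}) this fixes the compression:
\be\label{tau}
\epsilon=-\tau g,\qquad
\tau=\frac{P}{(1+2s)B-(2+s+\kappa)P}.
\ee
We assume that the denominator is not zero; Section 5 shows that this
is so for stable shells. Since $\omega-w=P$ and
$\kappa^2-1=2(1+\kappa)P$, Eq.~(\ref{ins}) shows that Eq.~(\ref{xi}) is
solved, for $P=0$ as well, by
\be\label{zeta}
\xi=\zeta g,\qquad
\zeta=\frac{2(1+s)+(2+s+\kappa)\tau}{2(1+\kappa)(1+2s)} .
\ee
Thus the dipole solution exists and is unique up to its amplitude and
the choice of coordinates. Eq.~(\ref{master}) gives our main formula,
\be\label{main}
\boxed{\;\frac ag=\frac1{1-d}
=\frac{k\,(1-\omega\zeta)+j\,(2s+M\zeta-w\tau)}{s^2}\;}
\ee
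It is exact in $M/R$, in $q/R$ and in the elastic modulus. For a rigid
shell one puts $\tau=0$. Let us examine its limits.

{\it Weak field.} Let $M\ll1$ and $|q|<M$, and keep the adiabatic index
$\Gamma=B/P\ne4/3$ fixed. Then $j$ and $k$ equal $1/3$, and $\omega$
and $w$ equal $M$, up to terms $O(M^2)$. Also $\tau\to1/(3\Gamma-4)$.
Hence
\be\label{weak}
d=\left[\frac43-\frac{1}{3(3\Gamma-4)}\right]\frac MR
+O\!\left(\frac{M^2}{R^2}\right).
\ee
The rigid value $4M/3R$ also occurs in \cite{PFH} for a particular
driving cloud. The quantity $a_{body}$ of \cite{MPP} is an acceleration
in harmonic coordinates. In these the unperturbed metric of the cavity
is $(1-2M/R)dt^2-(1+2M/R)d{\bf r}^2$, so the proper acceleration $g$
corresponds to the coordinate acceleration $(1-3M/R)g$. Taking $a$ as
the coordinate acceleration of the shell, as in \cite{MPP}, we have to
first order
\be\label{coord}
a_{body}=a-\left(1-\frac{3M}{R}\right)g=\left(d+\frac{3M}{R}\right)a .
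\ee
For $\Gamma\to\infty$ this is Eq.~(\ref{mpp}). So $3$ out of the $13/3$
comes from the rescaling of rods and clocks. We also see that
elasticity changes even the leading coefficient.

{\it Small charge.} Let $\tau=0$ and $q\to0$. Then $s^2=1-2M/R$,
$\chi=-\ln s$, and Eq.~(\ref{main}) becomes
$a/g=3[s-(1-s)j]/[s^2(1+2s)]$. Explicitly,
\be\label{small}
d=1-\frac{(1+2s)(1-s)^2(1+s)^3}{3\,[(1-s^2)(1-2s-s^2)-4s\ln s]}
=\frac{4M}{3R}+\frac{M^2}{9R^2}+\dots
\ee
This solves the problem of \cite{MPP} to all orders in $M/R$.

{\it Shell near its horizon.} Let $\tau=0$ and $s\to0$ at fixed
$|q|<1$. Then $s\kappa\to(1-q^2)/2$, $k=O(\kappa^{-2}\ln\kappa)$,
$2\kappa j\to1$ and $\zeta=1/\kappa+O(\kappa^{-2})$. Therefore
\be
\frac ga\to\frac{(1-q^2/R^2)^2}{3-q^2/R^2}.
\ee
An observer in the cavity still feels an acceleration. Referred to the
time of the remote clocks it is $s^2g$, which tends to zero. In this
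sense the entrainment becomes perfect, as it does for a weakly charged
shell in \cite{PFH}.

{\it Extremal charge.} For $|q|=M$ we have $\kappa=1$, $j=k=1/3$ and
$\omega=w=M=1-s$. Eq.~(\ref{master}) reduces to
$3s^2a=(1+2s)g+M\epsilon$. For dust ($B=P=0$) the compression is
arbitrary. The shell of \cite{LBK1} has uniform coordinate density,
which means $\epsilon=2g$, and we recover the exact result $g/a=s^2$ of
that paper. For $B>0$ we have $\epsilon=0$, and
\be\label{ext}
\frac ga=\frac{3s^2}{1+2s}=\frac{1}{(1+v)(1+v/3)},\qquad
v=\frac1s-1 .
\ee
For a shell of uniform proper density, Ref.~\cite{LBK2} gives instead
$(1+5v/3)/(1+v)^3$, which agrees with (\ref{ext}) only to first order
in $v$. The difference is easy to trace, and this provides an
independent check. The metric is $V^{-2}dt^2-V^2d{\bf r}^2$ with
$\nabla^2V=-4\pi\sigma V^2\delta(r-b)$ and $v=M/b$. In the cavity
$V=(1+v)(1-z/\ell)$, so that $g=1/[(1+v)\ell]$. For constant $\sigma$
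the source is proportional to $1-2(b/\ell)\cos\theta$, and it
contributes $v-2vz/(3\ell)$ to $V$ inside. The distant bodies
contribute $-az$. Hence $(1+v)/\ell=a+2v/(3\ell)$, which is exactly
(\ref{ext}). The formula of \cite{LBK2} results if $\ell$ in the source
is calculated from the distant bodies alone.

\section{Stable Shell}

Eq.~(\ref{weak}) shows that a complete EMT does not guarantee the sign:
$d<0$ for $4/3<\Gamma<17/12$. But these shells are unstable, since in
the weak field Eq.~(\ref{stab}) requires $\Gamma>3/2$. For stable
shells the bracket in Eq.~(\ref{weak}) lies between $2/3$ and $4/3$.
Let us show that stability determines the sign for all masses and
charges. We assume Eq.~(\ref{stab}) and $B\ge0$, and denote by
$F(\tau)$ the numerator in Eq.~(\ref{main}). It is an affine function
of $\tau$.

Consider first $|q|<M$. Then $\kappa>1$, $P>0$ and $\omega>0$. By
Eq.~(\ref{stab}),
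\[
\frac1\tau>\frac{(1+2s)(1+s+\kappa)}{2s}-(2+s+\kappa)
=\frac{1+\omega}{2s}.
\]
So the stable shells fill the interval
$0\le\tau<\tau_*=2s/(1+\omega)$, with the rigid one at $\tau=0$.
Eq.~(\ref{zeta}) gives $0<d\zeta/d\tau<1$, and $w-M=(1+2s)P>0$.
Therefore
\[
\frac{dF}{d\tau}=-k\omega\frac{d\zeta}{d\tau}
-j\left(w-M\frac{d\zeta}{d\tau}\right)<0 .
\]
A softer shell thus entrains less. At $\tau=\tau_*$ we find
$\zeta=1/(1+\omega)$, and $2s(1+\omega)+M-2sw=1+s$ identically. Hence
\be\label{two}
\frac{k+(1+s)j}{s^2(1+\omega)}<\frac ag\le\frac{F(0)}{s^2}.
\ee
Both bounds are optimal for every $M$, $q$ and $R$ in this range.

To simplify the lower bound, note that $2\kappa-1-s>0$ and, by
Eq.~(\ref{k}), $j<1/2\kappa$. So
\[
k+(1+s)j=1-(2\kappa-1-s)j>\frac{1+s}{2\kappa}.
\]
Next, $q^2\ge0$ implies $s\kappa\le(1+s^2)/2$, and consequently
\[
2\kappa s^2(1+\omega)=2s\kappa\,(s+s\kappa-s^2)
\le\frac{(1+s^2)(1+2s-s^2)}{2}
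=\frac{(1+s)^2-s^2(1-s)^2}{2}.
\]
The last two inequalities and Eq.~(\ref{two}) give $a/g>2/(1+s)$.

Now let $|q|\ge M$, that is, $-1<\kappa\le1$ and $P\le0$. If $P=0$,
Eq.~(\ref{stab}) gives $B>0$. If $P<0$, we use $B\ge0$. In both cases
the denominator in Eq.~(\ref{tau}) is positive, and
$-1/(2+s+\kappa)\le\tau\le0$. It follows that
$0<\zeta\le1/(1+\kappa)$ and $M\zeta-w\tau>0$, so that
\[
F>k(1-\omega\zeta)+2sj=1-\omega(2j+k\zeta).
\]
For $\omega\le0$ this gives $F>1$. For $\omega>0$ we have $\kappa>0$
and $\zeta<1$. Then
$2j+k\zeta<2j+k=1+2(1-\kappa)j\le1/\kappa$, and
$F>1-\omega/\kappa=s/\kappa\ge s$. In either case $a/g>1/s>2/(1+s)$.

Thus $0<g/a<(1+s)/2$ in all cases. Recalling that $1-s=M_0/R$, we
arrive at the following statement. {\it Every radially stable
insulating shell with $\sigma>0$, $\sigma+p\ge0$ and $B\ge0$ entrains
the inertial frames in the direction of its acceleration, and}
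\be\label{bound}
\boxed{\;\frac{M_0}{2R}<d<1\;}
\ee

The constant $1/2$ cannot be increased under these assumptions. To see
this, take $q\to0$ and $\tau\to\tau_*$, and then $s\to0$. We have
$\kappa\simeq1/2s$, $k=O(s^2\ln s)$ and $j\simeq s$. The left-hand side
of Eq.~(\ref{two}) tends to $2$, so $d\to1/2$ while $M_0/R\to1$. (These
limiting shells have $p>\sigma$.) The upper bound is approached by the
extremal shells (\ref{ext}) as $s\to0$.

We have used only radial stability. Neutral fluid shells are known to
have unstable modes of higher multipolarity \cite{PSP}, and we do not
examine such modes here. Any shell that is stable in all modes is in
particular radially stable, so the bound applies to it.

\section{Conducting Shell}

Let us finally show that it matters whether the charge is attached to
the material. In a conductor with massless carriers $E=0$, and
Eq.~(\ref{nor}) serves only to determine the induced charge. For
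$|q|\ne M$ and $B>0$, Eqs.~(\ref{tan}) and (\ref{xi}) give
\be
\tau=-\frac\epsilon g=\frac wB\equiv\frac1{c_s^2},\qquad
\zeta=\frac\xi g=\frac{\omega}{\kappa^2-1},
\ee
where $c_s^2=dp/d\sigma$. By Eq.~(\ref{master}), the formula
(\ref{main}) holds with these values of $\tau$ and $\zeta$. As $q\to0$
we have $\zeta\to1/\omega$ and $M\to s\omega$, so that
\be\label{cond}
\frac ag=\frac{j}{s^2}\left(3s-\frac{w}{c_s^2}\right),\qquad
d=\left(1-\frac1{3c_s^2}\right)\frac MR
+O\!\left(\frac{M^2}{R^2}\right).
\ee
Fix any $c_s^2<1/3$ and take $M/R$ small. Then $B\simeq c_s^2M$ and
$P\simeq M^2/4$, so the shell is radially stable and satisfies the
dominant energy condition. Nevertheless $d<0$, and by continuity this
remains true for small nonzero $q$. For $c_s^2<1/12$ the coordinate
acceleration (\ref{coord}) is negative as well.

The reason is simple. The field pulls a conductor only along the
normal, so the material sags toward the rear, and the displaced mass
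attracts the probe backward. In an insulator the tangential electric
force supports each element and almost cancels this sagging.

\section{Conclusion}

We have solved the problem of a charged shell in a homogeneous electric
field to first order in the acceleration and exactly in all other
parameters. The solution contains the coefficient $13/3$ of \cite{MPP}
and the extremal result of \cite{LBK1}, and it corrects the result of
\cite{LBK2} beyond the weak field. It shows that the direction of the
entrainment depends on the material of the shell, even when the EMT is
complete. For an insulator of ordinary matter, radial stability ensures
that the frames follow the shell, with $d>M_0/2R$. Finite and
time-dependent accelerations are not covered by our calculation.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix. Static Dipole Perturbations Outside a Charged Shell}

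A static axisymmetric dipole perturbation of the metric (\ref{rn}) has
four amplitudes. They multiply $\cos\theta\,dt^2$, $\cos\theta\,dr^2$,
$\cos\theta\,r^2d\Omega^2$ and $\sin\theta\,dr\,d\theta$. A change of
coordinates $\delta r=X(r)\cos\theta$, $\delta\theta=Y(r)\sin\theta$
shifts the last two by multiples of $X/r+Y$ and $r^2Y'-X/f$,
respectively. Both can therefore be removed by solving one linear
first-order equation for $X$. The initial value $X(1)$ is free, and we
use it to place the shell at $r=1$. This proves the form (\ref{round}).

For $ds^2=N^2dt^2-u^2dr^2-r^2d\Omega^2$, three of Einstein's equations
read
\begin{align*}
8\pi\rho&=\frac{1-\partial_r(r/u^2)}{r^2}-\frac{\Delta u}{r^2u},\\
8\pi p_r&=\frac{1+2r\,\partial_r\ln N}{r^2u^2}-\frac1{r^2}
+\frac{\Delta N}{r^2N},\\
8\pi T_{r\theta}&=\left(\frac1r+\partial_r\ln N\right)\partial_\theta\ln u
-\frac{\partial_r\partial_\theta N}{N}+\frac{\partial_\theta N}{rN},
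\end{align*}
where $\Delta$ is the Laplacian on the unit sphere. The electric field
has the orthonormal components $E_r=-\partial_r\Phi/(Nu)$ and
$E_\theta=-\partial_\theta\Phi/(Nr)$. To first order
$\rho=-p_r=E_r^2/8\pi$ and $T_{r\theta}=-urE_rE_\theta/4\pi$. We
linearize the first two equations, Gauss's law and the definition of
$E_r$:
\be\label{Asys}
\begin{aligned}
(rf\lambda)'+\lambda&=qe, &\qquad rf\nu'-\nu-(rf)'\lambda&=-qe,\\
(r^2e)'&=-2\phi/f, &\qquad \phi'&=-e-q(\nu+\lambda)/r^2 .
\end{aligned}
\ee
Since $f>0$, this is a regular linear system, and its solution is
determined by the values at $r=1$. The third of Einstein's equations
gives
\be\label{Arth}
\left(\frac1r+\frac{f'}{2f}\right)\lambda
+\left(\frac1r-\frac{f'}{2f}\right)\nu-\nu'=\frac{2q\phi}{r^2f}.
\ee
Eliminating $\nu'$ between Eqs.~(\ref{Asys}) and (\ref{Arth}), we obtain
the constraint
\be\label{Acon}
\left(M-\frac{q^2}{r}\right)\lambda+\left(3M-\frac{2q^2}{r}\right)\nu
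=q\,(re-2\phi).
\ee

To verify the solution (\ref{sol}), write
$ds^2=e^{2U}dt^2-e^{-2U}\gamma_{\alpha\beta}dx^\alpha dx^\beta$. The
full static Einstein--Maxwell system is then \cite{S}
\be\label{Ared}
\begin{gathered}
R_{\alpha\beta}(\gamma)=2\left(\partial_\alpha U\,\partial_\beta U
-e^{-2U}\partial_\alpha\Phi\,\partial_\beta\Phi\right),\\
\nabla^2U=e^{-2U}(\nabla\Phi)^2,\qquad
\nabla\cdot\left(e^{-2U}\nabla\Phi\right)=0,
\end{gathered}
\ee
where $\nabla$ refers to $\gamma$. In the background
$\gamma=dr^2+r^2f\,d\Omega^2$. We keep $\gamma$ fixed and put
$\delta U=n\cos\theta$, $\delta\Phi=\psi\cos\theta$. The $r\theta$
component of the first equation requires
\be\label{Apsi}
q\psi=-\left(M-\frac{q^2}{r}\right)n .
\ee
The $rr$ component is the derivative of this relation, and the other
components do not change. The two remaining equations become
\[
(r^2fn')'-2n=-\frac{2q^2n}{r^2}-2q\psi',\qquad
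(r^2\psi'+2qn)'=\frac{2\psi}{f}.
\]
In view of Eq.~(\ref{Apsi}), both are satisfied if
\be
f\,(r^2n')'=2n .
\ee
One solution is $n=rf$, and the second follows by quadrature. This
gives Eq.~(\ref{sol}).

Finally, we find the values of $\nu$, $\phi$ and $\lambda$ on the
surface $r=1+s\xi\cos\theta$ in the solution (\ref{sol}). They are
defined by $N$, $\Phi$ and $H=2s(1-\lambda\cos\theta)$ on this surface,
and so can be calculated in any coordinates. For $N$ and $\Phi$ we add
the change due to the displacement to the perturbation at $r=1$. For
$H$, the conformal factor of the spatial metric contributes
$2s(n-n')\cos\theta$. The displacement contributes
\[
-\Delta(\xi\cos\theta)-(2s^2+R_{\perp\perp})\,\xi\cos\theta
=2D\,\xi\cos\theta .
\]
Here $2s^2$ is the sum of the squared principal curvatures, and
$R_{\perp\perp}=-f'(1)=-2s\omega$ is the normal component of the
spatial Ricci tensor. Thus
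\be\label{Abv}
\nu=n+\omega\xi,\qquad q\phi=-s(\omega n+q^2\xi),\qquad
s\lambda=s(n'-n)-D\xi .
\ee
Together with Eq.~(\ref{bv}), this gives Eq.~(\ref{match}).

\begin{thebibliography}{99}
\bibitem{E} A. Einstein, {\it Vierteljahrsschr. gerichtl. Med.}
{\bf 44}, 37 (1912).
\bibitem{T} H. Thirring, {\it Phys. Z.} {\bf 19}, 33 (1918).
\bibitem{BC} D. R. Brill and J. M. Cohen, {\it Phys. Rev.} {\bf 143},
1011 (1966).
\bibitem{MPP} L. I. Men'shikov, I. A. Perevalova and A. N. Pinzul,
arXiv:gr-qc/0008012 (2000).
\bibitem{LBK1} D. Lynden-Bell, J. Bi\v c\'ak and J. Katz,
{\it Ann. Phys. (N.Y.)} {\bf 271}, 1 (1999).
\bibitem{LBK2} D. Lynden-Bell, J. Bi\v c\'ak and J. Katz,
{\it Class. Quantum Grav.} {\bf 29}, 017001 (2012).
\bibitem{PFH} H. Pfister, J. Frauendiener and S. Hengge,
{\it Class. Quantum Grav.} {\bf 22}, 4743 (2005).
\bibitem{AG} B. Arnfinnsson and \O. Gr\o n, arXiv:1408.4588 (2014).
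\bibitem{Le} A. T. Le, arXiv:2606.22531 (2026).
\bibitem{BAV} N. Bol\'ivar, G. Abell\'an and I. Vasilev,
arXiv:2612.29547 (2026).
\bibitem{I} W. Israel, {\it Nuovo Cimento B} {\bf 44}, 1 (1966).
\bibitem{ES} E. F. Eiroa and C. Simeone, arXiv:1102.1683 (2011).
\bibitem{LP} P. LeMaitre and E. Poisson, arXiv:1909.06253 (2019).
\bibitem{BD} J. Bi\v c\'ak and L. Dvo\v r\'ak, {\it Phys. Rev. D}
{\bf 22}, 2933 (1980).
\bibitem{Er} F. J. Ernst, {\it J. Math. Phys.} {\bf 17}, 515 (1976).
\bibitem{B} J. Bi\v c\'ak, {\it Proc. R. Soc. Lond. A} {\bf 371}, 429
(1980).
\bibitem{PSP} T. Pitre, B. Schneider and E. Poisson, arXiv:2604.05980
(2026).
\bibitem{S} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and
E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed.,
Ch.~18, Cambridge Univ. Press (2003).
\end{thebibliography}

\end{document}
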